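\documentclass{article}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\numberwithin{equation}{section}

\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\FV}{FV}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\epsi}{\varepsilon}

\begin{document}
\title{A hardness result for Plateau's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
  We prove that computing the least area spanned by a closed polygon is
  $\NP$-hard, in $\RR^3$ for unoriented surfaces and in $\RR^4$ for oriented
  ones.  When the dimension is part of the input, it is $\NP$-hard to
  approximate this area to within some constant factor greater than $1$.  In a
  fixed dimension, we give a quasi-polynomial approximation scheme for
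  boundaries drawn in the unit grid.
\end{abstract}

\section{Introduction}

Plateau's problem asks for the least area of a surface with a prescribed
boundary.  We study how much computation is needed to find this number when the
ambient space is Euclidean.

Let $G$ be $\ZZ$ or $\ZZ/2$, with its usual norm.  If $T$ is a polyhedral
$(d-1)$-cycle in $\RR^N$ with coefficients in $G$, its \emph{filling volume} is
$$\FV(T)=\inf\{\mass U : U\text{ is a polyhedral $d$-chain over $G$ and }
\partial U=T\}.$$
By polyhedral approximation, this is also the least mass of an integral current,
or of a flat chain mod $2$, with boundary $T$ \cite{FF,Fleming}.  For a simple
closed polygon, it is the infimal area of a spanning surface of any genus.  The
surface is required to be oriented when $G=\ZZ$, and is unrestricted when
$G=\ZZ/2$.

A \emph{grid chain} is a finite cellular chain in the unit cubical grid.  It has
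\emph{size $n$} if it lies in $[0,n]^N$ and its coefficients have norm at most
$n$.  All sizes and coordinates in our inputs are written in unary, so the
difficulty below does not come from large numbers.

\begin{thm} \label{thm:main}
  Fix $G$, $d$ and $N$, where $2 \leq d \leq N-2$ if $G=\ZZ$, and
  $2 \leq d \leq N-1$ if $G=\ZZ/2$.  Given a grid $(d-1)$-cycle $T$ in $\RR^N$
  and an integer $A$, it is $\NP$-hard to distinguish the case $\FV(T) \leq A$
  from the case $\FV(T) \geq A+1$.  For $d=2$, the same holds with $T$ a simple
  closed polygon with integer vertices.
\end{thm}

The filling volume of a cycle of size $n$ is at most polynomial in $n$.  So unless
$\mathsf{P}=\NP$, no algorithm approximates it to within $1+\epsi$ in time
polynomial in $n$ and $1/\epsi$.  The theorem covers every case except three
classical ones.  For $d=N$ the filling is unique, for $d=1$ the problem is one of
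minimum weight matching, and for oriented hypersurfaces it is approximated by
network flow \cite{Sullivan}.

If the dimension is allowed to grow, the gap becomes a constant factor.

\begin{thm} \label{thm:apx}
  There is a constant $c>0$ such that, for either choice of $G$, it is
  $\NP$-hard to approximate the filling volume of a simple closed polygon in
  $\RR^N$ to within a factor of $1+c$, when $N$ is part of the input.
\end{thm}

One should not expect such a gap in a fixed dimension.  We show in an appendix
that for fixed $N$ and $\epsi$, the filling volume of a grid cycle can be
approximated to within $1+\epsi$ in time $\exp(O((\log n)^{N+1}))$.

\paragraph*{Background.}
For oriented hypersurfaces, Federer \cite{Federer} proved that allowing real
coefficients does not lower the least mass, so the problem is convex.  Sullivan
\cite{Sullivan} gave an algorithm for this case based on linear programming.  In
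higher codimension the relaxation is no longer exact.  L.~C.~Young \cite{LCYoung}
found a curve in $\RR^4$ whose double bounds less than twice as much area as the
curve itself; see \cite{Morgan,WhiteMult,RYoung} for later work.  These examples
defeat one method of computation, but they leave open whether some other method
is efficient.

Hardness is known when the ambient space is part of the input.  Agol, Hass and
Thurston \cite{AHT} proved it for the least spanning area of a knot in a
piecewise linear 3-manifold.  For least chains in simplicial complexes, see Chen
and Freedman \cite{CF}, Dunfield and Hirani \cite{DH}, and Borradaile, Maxwell and
Nayyeri \cite{BMN}.  In the last of these papers the complex may be embedded in
Euclidean space, but the chain has to stay inside the complex.  None of these
results applies to a surface that can go anywhere in $\RR^N$, and we know of no
earlier hardness result for $\FV$ in that setting.  Models of soap films that
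ignore multiplicity and allow triple junctions contain the Steiner tree problem,
which is $\NP$-hard \cite{GGJ}.  That source of difficulty is absent here.

\paragraph*{Idea of proof.}
We follow the strategy that Brady, Guth and Manin \cite{BGM} used for the
hyperspherical radius.  They realize a hard $\ell^\infty$ lattice problem in the
cohomology of a complex $X$.  Then they build a manifold which imitates $X$ so
closely that any good map from the manifold to a sphere yields an integral class
on $X$.

In Plateau's problem we cannot choose the space, so the boundary curve has to do
the imitating.  Embedding $X$ in $\RR^N$ is not enough, since a surface can take
shortcuts outside $X$.  Instead we draw the curve densely over $X$.  Divide a unit
square into thin stripes, and let $P$ be the sum of every second stripe.  The
cycle $\partial P$ can be filled by $P$, or by $P$ minus the whole square at the
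price of changing the boundary along the edges of the square.  Both chains have
area $1/2$.  So once the stripes are there, a copy of the square is free, while
area anywhere else still costs full price.

By varying the pattern, we can make any interval of multiplicities free on each
square of $X$.  Shortcuts then stop being useful, and a nearly minimal filling can
be rounded to an integral cycle of $X$ whose coefficients lie in the prescribed
intervals.  Deciding whether such a cycle exists means deciding whether a box
contains a point of the lattice $H_2(X;\ZZ)$, and we choose $X$ to make this hard.

Closely spaced curves with alternating orientations already appear in
L.~C.~Young's example, as described in \cite{RYoung}.  Encoding an exact covering
problem in the 2-cycles of a complex goes back to \cite{AHT}.  Our discrete problem
for $G=\ZZ/2$ is a version of Barahona's two-layer spin glass \cite{Barahona}, and
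the appendix uses Arora's shifted dissection \cite{Arora}.

\paragraph*{Further questions.}
We do not know whether the scheme in the appendix can be made to run in polynomial
time for each fixed $\epsi$, or whether Theorem \ref{thm:apx} holds for every
constant factor.  Our surfaces have unbounded genus, so we also leave open the
complexity of finding a least area disk.

\paragraph*{Organization.}
Section \ref{S:stripes} estimates the filling volume of a striped boundary in
terms of a minimization over grid cycles.  Sections \ref{S:oriented} and
\ref{S:unoriented} apply this estimate in $\RR^4$ and $\RR^3$, and Section
\ref{S:main} completes the proof of Theorem \ref{thm:main}.  Section \ref{S:apx}
proves Theorem \ref{thm:apx}.  The approximation scheme is in the appendix.

\section{Stripes and the filling volume} \label{S:stripes}

Let $N \geq 3$.  By a \emph{square} we mean a 2-cell of the unit grid in $\RR^N$,
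with a fixed choice of orientation.  The coefficient of a square $\sigma$ in a
grid chain $Z$ is written $Z(\sigma)$.

A \emph{weighting} consists of a finite nonempty set $X$ of squares and, for each
$\sigma \in X$, a nonempty list $(p_{\sigma,1},\ldots,p_{\sigma,M_\sigma})$ of
elements of $G$.  Every square outside $X$ is given the list $(0)$.  For $t \in G$,
put
$$f_\sigma(t)=\frac{1}{M_\sigma}\sum_{l=1}^{M_\sigma}|t-p_{\sigma,l}|,\qquad
e_\sigma(t)=f_\sigma(t)-\min f_\sigma,\qquad B=\sum_\sigma \min f_\sigma.$$
We call $B$ the \emph{base cost} and $e_\sigma$ the \emph{excess}.  Each $e_\sigma$
is nonnegative and 1-Lipschitz.  For example, if $G=\ZZ$ and the list is $(a,b)$
with $a \leq b$, then $e_\sigma(t)=\dist(t,[a,b])$.  If $G=\ZZ/2$ and the list is
$(0,1)$, then $e_\sigma=0$.

Fix an integer $q \geq 6$.  Suppose that $\sigma$ is parallel to the $i$th and
$j$th coordinate axes, with $i<j$.  Cut $\sigma$ perpendicular to the $i$th axis
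into $q^2$ \emph{bands} of equal width, and cut each band in the same way into
$M_\sigma$ \emph{stripes} of equal width.  Let $p_\sigma:\sigma \to G$ take the
value $p_{\sigma,l}$ on the $l$th stripe of every band.  Let $P_q$ be the
polyhedral 2-chain which has multiplicity $p_\sigma$ on each $\sigma$, and set
$$T_q=\partial P_q.$$
After dilation by $q^2$ times a common multiple of the $M_\sigma$, both $P_q$ and
$T_q$ become grid chains.

\begin{prop} \label{prop:stripes}
  \begin{enumerate}[(a)]
  \item For every grid 2-cycle $Z$,
    $$\FV(T_q) \leq B+\sum_\sigma e_\sigma(Z(\sigma)).$$
  \item Let $1/q \leq \theta \leq 1/6$ and $\kappa \geq 1$.  Suppose that each
    point of the convex hull of $X$ has at most $\kappa$ coordinates at distance
    at least $\theta$ from $\ZZ$.  For each square $\sigma$, let
    $g_\sigma:G \to \RR$ be a $(1/\kappa)$-Lipschitz function with
    $0 \leq g_\sigma \leq e_\sigma$.  Let $\mu$ be the infimum of
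    $\sum_\sigma g_\sigma(Z(\sigma))$ over all grid 2-cycles $Z$.  Then
    $$\FV(T_q) \geq (1-6/q)B+(1-6\theta)\mu.$$
  \end{enumerate}
\end{prop}

In a fixed dimension we will take $\theta=1/q$ and $\kappa=N$, so that (b) reads
\begin{equation} \label{eq:fixed}
  \FV(T_q) \geq (1-6/q)(B+\mu).
\end{equation}
The general form is needed only in Section \ref{S:apx}.

\begin{proof}
  For (a), the chain $P_q-Z$ fills $T_q$ and has mass
  $\sum_\sigma f_\sigma(Z(\sigma))$.

  For (b), let $U$ be a polyhedral filling of $T_q$.  The nearest point projection
  to the convex hull of $X$ is piecewise affine and 1-Lipschitz, so we may assume
  that $U$ lies in this convex hull.  Let $Z=P_q-U$.  This is a polyhedral cycle,
  but usually not a grid cycle.  We will show that $U$ pays for the multiplicity
  of $Z$ near each square, and that the rest of $U$ pays for rounding $Z$ to a
  grid cycle.  A dot denotes the intersection number in $G$.  All intersection
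  numbers below are defined for almost every value of the parameters, which is all
  we need.

  \emph{Step 1: tubes.}  When discussing a square $\sigma$ parallel to the axes
  $i<j$, we translate by an integer vector and list these two coordinates first,
  so that $\sigma=[0,1]^2 \times \{0\}$.  Put $\sigma_s=(s,1-s)^2$ and
  $D_r=(-r,r)^{N-2}$.  For $r \leq 1/q$, the \emph{$r$-tube} of $\sigma$ is
  $\sigma_{1/q} \times D_r$.  At a point of this tube, the coordinates $i$ and $j$
  are farther than $1/q$ from $\ZZ$, and all the others are nearer than $1/q$.
  Hence the tubes of distinct squares are disjoint, and the tube of $\sigma$ meets
  the 2-skeleton of the grid only in $\sigma$.

  For $x \in \sigma_{1/q}$, define
  $$z_\sigma(x)=Z \cdot (\{x\} \times D_r),$$
  where the box is oriented so that $\sigma$ meets it positively.  The
  intersection number of $U$ with this box is $p_\sigma(x)-z_\sigma(x)$.  Let $U'$
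  be the part of $U$ outside all the $r$-tubes.  Projecting each tube to its
  square and using the area formula, we get
  \begin{equation} \label{eq:tubes}
    \mass U \geq \mass U'+
    \sum_\sigma \int_{\sigma_{1/q}}|p_\sigma(x)-z_\sigma(x)|\,dx.
  \end{equation}

  \emph{Step 2: averaging over the stripes.}  Since $1/q$ is a multiple of the
  width of a band, $\sigma_{1/q}$ is, up to measure zero, a disjoint union of
  segments $J$ of length $q^{-2}$, each running perpendicularly across one band.
  Such a segment is specified by its band and by its $j$th coordinate $s$.  Let
  $\omega(J,r)$ be the number of points of $U$ on $J \times \partial D_r$, counted
  with the norms of their multiplicities.

  If $x,x' \in J$, then the cycle $Z$ has intersection number zero with the
  boundary of the box $[x,x'] \times D_r$.  The lateral part of this boundary
  misses $P_q$.  Therefore
  $$|z_\sigma(x)-z_\sigma(x')| \leq \omega(J,r),$$
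  and so $|p_\sigma(x)-z_\sigma(x)| \geq |p_\sigma(x)-z_\sigma(x')|-\omega(J,r)$.
  Averaging over both $x$ and $x'$ gives
  \begin{equation} \label{eq:segment}
    \int_J |p_\sigma-z_\sigma| \geq \int_J f_\sigma(z_\sigma)-q^{-2}\omega(J,r).
  \end{equation}

  Now consider the map from the $(1/q)$-tube of $\sigma$ to $\RR^2$ given by
  $\xi \mapsto (\xi_j,\max_{l \neq i,j}|\xi_l|)$.  It is piecewise a coordinate
  projection up to sign, so it does not increase area.  Its fiber over $(s,r)$ is
  the union, over all bands, of the sets $J \times \partial D_r$ with $J$ at
  height $s$.  Since the tubes are disjoint, the area formula gives
  $$\int_{1/(2q)}^{1/q}\ \sum_\sigma\sum_{\text{bands}}\int\omega(J,r)\,ds\ dr
  \leq \mass U.$$
  Fix a generic $r$ for which the integrand of the outer integral is at most
  $2q\mass U$.  Integrating \eqref{eq:segment} and inserting the result in
  \eqref{eq:tubes}, we find
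  \begin{equation} \label{eq:averaged}
    \begin{split}
      (1+2/q)\mass U
      &\geq \mass U'+\sum_\sigma\int_{\sigma_{1/q}}f_\sigma(z_\sigma)\\
      &\geq (1-2/q)^2B+\mass U'+\sum_\sigma\int_{\sigma_\theta}g_\sigma(z_\sigma).
    \end{split}
  \end{equation}

  \emph{Step 3: rounding to a grid cycle.}  Choose $y$ uniformly in
  $(\theta,1-\theta)^N$.  The unit grid translated by $y$ is dual to the original
  grid.  In the coordinates of Step 1, the cell dual to $\sigma$ is
  $$\sigma^*(y)=\{(y_i,y_j)\} \times \prod_{l \neq i,j}[y_l-1,y_l].$$
  Define a grid chain $Z_y$ by $Z_y(\sigma)=Z \cdot \sigma^*(y)$.  It is a cycle,
  because the coefficient of an edge in $\partial Z_y$ is, up to sign, the
  intersection number of $Z$ with the boundary of the cell dual to that edge.

  Since $\theta \geq 1/q$, the cell $\sigma^*(y)$ contains
  $\{(y_i,y_j)\} \times D_r$ and misses the tubes of all other squares.  It meets
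  the 2-skeleton only at the point $(y_i,y_j)$ of $\sigma$.  Thus
  $$Z_y(\sigma)=z_\sigma(y_i,y_j)-U' \cdot \sigma^*(y).$$
  By the definition of $\mu$ and the Lipschitz bound on $g_\sigma$,
  \begin{equation} \label{eq:round}
    \mu \leq \sum_\sigma g_\sigma(z_\sigma(y_i,y_j))
    +\frac{1}{\kappa}\sum_\sigma|U' \cdot \sigma^*(y)|.
  \end{equation}

  We take the expectation of the last sum.  At a point $\xi$ of $U'$, let
  $\lambda_{ij}(\xi)$ be the Jacobian of the projection of $U'$ to the $(i,j)$
  coordinate plane.  These numbers satisfy $\sum_{i<j}\lambda_{ij}^2=1$.  The point
  $\xi$ can lie on a cell $\sigma^*(y)$ with $\sigma$ parallel to the axes $i,j$
  only if $\xi_i$ and $\xi_j$ are both at distance at least $\theta$ from $\ZZ$.
  There are at most $\kappa^2$ such pairs $(i,j)$, so by the Cauchy--Schwarz
  inequality their Jacobians sum to at most $\kappa$.  The area formula now gives
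  $$(1-2\theta)^2\,\mathbb{E}\sum_\sigma|U' \cdot \sigma^*(y)|
  \leq \kappa\mass U'.$$
  Taking expectations in \eqref{eq:round}, we obtain
  $$(1-2\theta)^2\mu \leq
  \sum_\sigma\int_{\sigma_\theta}g_\sigma(z_\sigma)+\mass U'.$$
  Together with \eqref{eq:averaged}, this shows that
  $$(1+2/q)\mass U \geq (1-2/q)^2B+(1-2\theta)^2\mu.$$
  Since $(1+2/q)^{-1} \geq 1-2/q \geq 1-2\theta$, and $(1-2s)^3 \geq 1-6s$ for
  $0 \leq s \leq 1/6$, part (b) follows.
\end{proof}

\section{Oriented surfaces in $\RR^4$} \label{S:oriented}

In this section $G=\ZZ$.  We start from the exact cover problem, which is
$\NP$-complete \cite{Karp}: given an $h \times k$ matrix $(m_{jv})$ with entries in
$\{0,1\}$, decide whether there is an $x \in \{0,1\}^k$ such that
\begin{equation} \label{eq:cover}
  \sum_{v=1}^k m_{jv}x_v=1\qquad\text{for }j=1,\ldots,h.
\end{equation}
The next lemma turns this into a question about lattice points in a box, where the
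lattice is the group of 2-cycles of a subcomplex of the grid.

\begin{lem} \label{lem:lattice}
  From $(m_{jv})$ one can compute in polynomial time a set $X$ of squares in
  $\RR^4$, with nonnegative coordinates of polynomial size, and intervals
  $I_\sigma \subset [-4,4]$ with integer endpoints, so that the following holds.
  The system \eqref{eq:cover} has a solution in $\{0,1\}^k$ if and only if there is
  a grid 2-cycle $Z$ supported in $X$ with $Z(\sigma) \in I_\sigma$ for all
  $\sigma \in X$.
\end{lem}
\begin{proof}
  We take a product of two planar graphs.  In $\RR^2$, lay two rows of bricks
  $$a_v=[2v,2v+2] \times [0,1]\quad(0 \leq v \leq k),\qquad
  b_v=[2v-1,2v+1] \times [1,2]\quad(1 \leq v \leq k).$$
  Any two of $a_{v-1}$, $a_v$ and $b_v$ share a unit edge.  Let $\Gamma_1$ be the
  union of the boundaries of the bricks.  Let $\Gamma_2$ be the union of the
  boundaries of the unit squares $c_j=[j-1,j] \times [0,1]$ for $1 \leq j \leq h$.
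  Let $X$ be the set of squares of $\Gamma_1 \times \Gamma_2 \subset \RR^4$.

  By the K\"unneth formula, every 2-cycle supported in $X$ can be written uniquely
  as
  $$Z=\sum_{F,j}w_j(F)\,\partial F \times \partial c_j,$$
  where $F$ ranges over the bricks and $w_j(F) \in \ZZ$.  Suppose that an edge of
  $\Gamma_1$ separates the faces $F$ and $F'$, and an edge of $\Gamma_2$ separates
  the faces indexed by $j$ and $j'$.  With a suitable orientation, the product of
  these two edges has coefficient
  \begin{equation} \label{eq:double}
    w_j(F)-w_j(F')-w_{j'}(F)+w_{j'}(F')
  \end{equation}
  in $Z$.  Here a term is zero if it involves the unbounded face of either graph.
  Every $a_v$ and every $c_j$ borders the unbounded face.  So each of the following
  conditions restricts the coefficient of a single square to an interval, and
  different conditions use different squares:
  \begin{enumerate}[(i)]
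  \item $w_j(a_0)=0$ and $w_j(a_k)=1$;
  \item $w_j(b_v)-w_j(a_{v-1}) \in [0,1]$;
  \item $w_j(b_v)-w_j(a_{v-1})=w_{j+1}(b_v)-w_{j+1}(a_{v-1})$ for $j<h$;
  \item $w_j(a_v)=w_j(b_v)$ if $m_{jv}=1$, and $w_j(a_v)=w_j(a_{v-1})$ if
    $m_{jv}=0$.
  \end{enumerate}
  These define $I_\sigma$ for the squares involved.  On all other squares of $X$,
  let $I_\sigma=[-4,4]$.

  Suppose that $Z$ satisfies the conditions.  By (ii) and (iii), the number
  $x_v=w_j(b_v)-w_j(a_{v-1})$ lies in $\{0,1\}$ and does not depend on $j$.  By
  (iv), $w_j(a_v)=w_j(a_{v-1})+m_{jv}x_v$.  Then (i) gives \eqref{eq:cover}.

  Conversely, given a solution $x$, set
  $$w_j(a_v)=\sum_{u \leq v}m_{ju}x_u,\qquad w_j(b_v)=w_j(a_{v-1})+x_v.$$
  Then (i)--(iv) hold.  All these numbers lie in $[0,2]$, so every coefficient
  \eqref{eq:double} lies in $[-4,4]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for grid 1-cycles in $\RR^4$ over
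    $\ZZ$]
  Give each square of $X$ the list consisting of the two endpoints of $I_\sigma$.
  Then $e_\sigma(t)=\dist(t,I_\sigma)$ on $X$, and $e_\sigma(t)=|t|$ on all other
  squares.  The base cost $B$ is at most $4|X|$.  Choose $q=48\lceil B+1\rceil$.

  If \eqref{eq:cover} has a solution, then some grid cycle has total excess zero.
  Proposition \ref{prop:stripes}(a) gives $\FV(T_q) \leq B$.

  If it has no solution, then every grid cycle has total excess at least $1$.
  Taking $g_\sigma=e_\sigma/4$, we have $\mu \geq 1/4$, and \eqref{eq:fixed} gives
  $$\FV(T_q) \geq (1-6/q)(B+1/4) \geq B+1/8.$$
  Dilating by $2q^2$ makes $T_q$ a grid cycle of polynomial size.  It multiplies
  the filling volume by $4q^4$, so we can take $A=4q^4B$.
\end{proof}

\section{Unoriented surfaces in $\RR^3$} \label{S:unoriented}

Now let $G=\ZZ/2$.  Deciding whether a cycle has zero excess is then a problem of
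linear algebra, so we use a problem of optimization instead.  For a graph $H$, let
$u(H)$ be the least number of edges whose endpoints get the same label, over all
labelings of the vertices by $0$ and $1$.  Deciding whether $u(H) \leq u_0$ is the
maximum cut problem, which is $\NP$-complete \cite{GJS}.

\begin{proof}[Proof of Theorem \ref{thm:main} for grid 1-cycles in $\RR^3$ over
    $\ZZ/2$]
  Let $H$ have vertices $1,\ldots,k$ and $E \geq 1$ edges, and put $K=3E$.  Consider
  the two layers of cubes
  $$C_{i,j,l}=[i-1,i] \times [j-1,j] \times [l,l+1],\qquad
  1 \leq i,j \leq k,\quad l \in \{0,1\}.$$
  Let $X$ be the set of their faces.  We sort these faces into three types.
  \begin{itemize}
  \item The \emph{hard} faces are those between $C_{i,j,0}$ and $C_{i,j+1,0}$,
    between $C_{i,j,1}$ and $C_{i+1,j,1}$, and between $C_{i,i,0}$ and $C_{i,i,1}$.
    They get the list $(0)$, so $e_\sigma(t)=|t|$.
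  \item For each edge $ij$ of $H$ with $i<j$, the face between $C_{i,j,0}$ and
    $C_{i,j,1}$ is \emph{soft}.  It gets a list of $K-1$ zeros and $K+1$ ones, so
    $e_\sigma(t)=|t-1|/K$.
  \item All other faces get the list $(0,1)$, so $e_\sigma=0$.
  \end{itemize}
  Given a labeling $x \in (\ZZ/2)^k$, let
  $$W=\sum_{i,j}(x_iC_{i,j,0}+x_jC_{i,j,1}).$$
  The cycle $\partial W$ is supported in $X$ and vanishes on the hard faces.  It has
  coefficient $x_i+x_j$ on the soft face for the edge $ij$.  By Proposition
  \ref{prop:stripes}(a),
  $$\FV(T_q) \leq B+u(H)/K.$$

  For the lower bound, take $g_\sigma=e_\sigma/3$ on hard faces, $g_\sigma=e_\sigma$
  on soft faces, and $g_\sigma=0$ on all other squares.  These functions are
  $(1/3)$-Lipschitz.  Every grid 2-cycle $Z$ in $\RR^3$ is the boundary of a grid
  3-chain $W$.  If $Z$ is nonzero on some hard face, then
  $$\sum_\sigma g_\sigma(Z(\sigma)) \geq 1/3 \geq u(H)/K.$$
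  Otherwise, there is a labeling $x$ such that $W$ has coefficient $x_i$ on every
  $C_{i,j,0}$ and $x_j$ on every $C_{i,j,1}$.  In this case the soft faces
  contribute at least $u(H)/K$.  Hence $\mu \geq u(H)/K$.

  Choose $q=12K\lceil B+1\rceil$.  By \eqref{eq:fixed},
  $$B+\frac{u(H)-1/2}{K} \leq \FV(T_q) \leq B+\frac{u(H)}{K}.$$
  So the cases $u(H) \leq u_0$ and $u(H) \geq u_0+1$ give filling volumes on
  opposite sides of a known interval of length $1/(2K)$.  Dilating by $2Kq^2$
  produces a grid cycle of polynomial size, an integer threshold, and a gap of at
  least $1$.
\end{proof}

\section{The proof of the main theorem} \label{S:main}

It remains to pass to other dimensions and to simple polygons.

Including $\RR^N$ in $\RR^{N+1}$ does not change filling volumes, because the
orthogonal projection back does not increase mass.  The following lemma raises $d$
and $N$ together.

\begin{lem} \label{lem:product}
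  Let $P$ be a grid $d$-chain in $[0,n]^N$, let $T=\partial P$, and let
  $T'=\partial(P \times [0,L]) \subset \RR^{N+1}$ for an integer $L \geq 1$.  Then
  $$L\FV(T) \leq \FV(T') \leq L\FV(T)+4n\sqrt{N}\mass P.$$
\end{lem}
\begin{proof}
  For almost every $s \in (0,L)$, the slice at height $s$ of a filling of $T'$ is a
  filling of $\pm T$.  Integrating over $s$ gives the first inequality.

  For the second, let $U$ be a filling of $T$ in $[0,n]^N$ with
  $\mass U \leq \mass P$.  The cone $W$ over the cycle $U-P$ has mass at most
  $2n\sqrt{N}\mass P$.  With the appropriate sign, the chain
  $$U \times [0,L] \pm (W \times \{L\}-W \times \{0\})$$
  fills $T'$.  Now take the infimum over $U$.
\end{proof}

\begin{lem} \label{lem:polygon}
  Let $N \geq 3$, and let $T$ be the sum of the boundaries of $s$ oriented
  rectangles with integer vertices in $[0,n]^N$, repetitions allowed.  In time
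  polynomial in $s$, $n$ and $N$, one can compute an integer $\Lambda \geq 2$ and a
  simple closed polygon $\gamma$ with integer vertices, all of polynomial size, such
  that
  $$|\FV(\gamma)-\Lambda^2\FV(T)| \leq \Lambda^2/4.$$
\end{lem}
\begin{proof}
  Start at a vertex of one rectangle.  For each rectangle in turn, travel to it
  along a segment, go around it, and return along the same segment.  This is a
  closed polygonal path with $V=O(s)$ vertices which represents the cycle $T$.
  Dilate it by $\Lambda$.

  Now move the vertices one at a time by vectors in
  $\{0,\ldots,V^3\}^3 \times \{0\}$.  We choose each vector so that, after
  projection to the first three coordinates, the new vertex avoids the affine span
  of every set of at most three earlier vertices.  This is possible because there
  are at most $V^3$ such spans, and each excludes at most $(V^3+1)^2$ choices.  In
  the projection no four vertices are coplanar, so the resulting polygon $\gamma$ is
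  simple.

  Joining each old edge to the corresponding new edge by two triangles gives a chain
  whose boundary is the difference of the two cycles.  Its mass is
  $O(V^4(\Lambda n\sqrt{N}+V^3))$.  This is at most $\Lambda^2/4$ for some
  polynomially bounded $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Sections \ref{S:oriented} and \ref{S:unoriented} treat $(d,N)=(2,4)$ over $\ZZ$
  and $(d,N)=(2,3)$ over $\ZZ/2$.  In both cases the hard instance is the boundary
  of an explicit grid chain $P$ of polynomial size.

  Let $D$ be an integer upper bound, of polynomial size, for the error term in Lemma
  \ref{lem:product}, and take $L=D+1$.  If $\FV(T) \leq A$, then
  $\FV(T') \leq LA+D$.  If $\FV(T) \geq A+1$, then $\FV(T') \geq LA+D+1$.  The cycle
  $T'$ is again the boundary of an explicit grid chain of polynomial size.  Applying
  this step $d-2$ times and then enlarging $N$ gives every case of the theorem for
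  grid cycles.

  For $d=2$, the chain $P$ is a sum of polynomially many oriented rectangles.  Lemma
  \ref{lem:polygon} replaces $T$ by a simple polygon and leaves a gap of at least
  $\Lambda^2/2 \geq 2$, which contains an interval $[A',A'+1]$ with $A'$ an integer.
\end{proof}

\section{Hardness of approximation in high dimensions} \label{S:apx}

In the examples so far, the base cost is much larger than the gap.  In high
dimensions we have room to build a complex whose area is proportional to the size
of the instance, and Proposition \ref{prop:stripes}(b) lets us do so without a loss
depending on $N$.  We use the following result.

\begin{thm}[Berman and Karpinski \cite{BK}] \label{thm:BK}
  There is a constant $\eta \in (0,1)$ such that, given a graph $H$ with $k$
  vertices and maximum degree $3$ and a number $u_0$, it is $\NP$-hard to
  distinguish the case $u(H) \leq u_0$ from the case $u(H) \geq u_0+\eta k$.
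\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:apx}]
  Fix an oriented triangulated 2-sphere containing three disjoint triangles, no two
  of which are joined by an edge.  Take a copy $S_v$ for each vertex $v$ of $H$.  For
  each edge $vw$, identify one of the three triangles of $S_v$ with one of those of
  $S_w$, preserving orientation and using each triangle at most once.  The result is
  a simplicial complex with $N=O(k)$ vertices.

  Index the coordinates of $\RR^N$ by these vertices, and let $\mathbf{e}_a$ denote
  the basis vectors.  Replace each triangle $abc$ by the square
  $$\{\mathbf{e}_a+s\mathbf{e}_b+t\mathbf{e}_c : 0 \leq s,t \leq 1\}$$
  and the two squares obtained by permuting $a,b,c$ cyclically.  This embeds the
  complex in the 2-skeleton of the unit cube.  Let $X$ be the resulting set of
  $O(k)$ squares, oriented by the spheres, and regard each $S_v$ as a grid cycle.
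  Call a square \emph{shared} if it lies in two spheres.

  Put $\theta=\eta/36$, $\kappa=3/\theta$ and $K=\lceil 72\kappa\rceil$.  A point of
  the convex hull of $X$ has nonnegative coordinates with sum at most $3$.  So at
  most $\kappa$ of its coordinates are at distance at least $\theta$ from $\ZZ$.

  Give the unshared squares of $X$ the list $(0,1)$.  If $G=\ZZ$, give each shared
  square a list of $K-1$ zeros, two ones and $K-1$ twos.  If $G=\ZZ/2$, give it a
  list of $K-1$ zeros and $K+1$ ones.  In both cases, a shared square has
  $e_\sigma(t) \geq |t-1|/K$, with equality for $t=0,1,2$.  Also $B \leq |X|=O(k)$.
  Applying Proposition \ref{prop:stripes}(a) to the cycles $\sum_v x_vS_v$ with
  $x_v \in \{0,1\}$, we get
  \begin{equation} \label{eq:apxupper}
    \FV(T_q) \leq B+3u(H)/K.
  \end{equation}

  For the lower bound, let $g_\sigma(t)=|t-1|/K$ on shared squares, and let
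  $g_\sigma=e_\sigma/\kappa$ on all other squares of the grid.  We claim that
  $\mu \geq 3u(H)/K$.

  Let $Z$ be a grid 2-cycle.  Call a square of the grid \emph{violated} if it is not
  shared and $e_\sigma(Z(\sigma))>0$.  Each violated square contributes at least
  $1/\kappa$ to $\sum_\sigma g_\sigma(Z(\sigma))$.  Let $\nu$ be their number.  Call a
  vertex $v$ of $H$ \emph{spoiled} if some violated square contains an edge of $S_v$.
  A square has four edges, and each edge lies in at most two spheres.  So at most
  $8\nu$ vertices are spoiled, and at most $24\nu$ edges of $H$ have a spoiled
  endpoint.

  Suppose that $v$ is not spoiled.  Then $Z$ vanishes on every square outside $X$
  that contains an edge of $S_v$.  The unshared squares of $S_v$ are connected to one
  another across edges which lie in exactly two squares of $X$.  Since
  $\partial Z=0$, they all have the same coefficient $x_v$, and $x_v \in \{0,1\}$.  If
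  $vw$ is an edge with neither endpoint spoiled, then the equation $\partial Z=0$
  along the boundary of the identified triangle shows that its three squares have
  coefficient $x_v+x_w$.  They contribute $3/K$ when $x_v=x_w$.  Extending $x$
  arbitrarily to the spoiled vertices, we conclude that
  $$\sum_\sigma g_\sigma(Z(\sigma)) \geq
  \frac{3}{K}\bigl(u(H)-24\nu\bigr)+\frac{\nu}{\kappa} \geq \frac{3u(H)}{K}.$$
  This proves the claim.

  Choose a constant $q \geq 1/\theta$ so large that $6B/q \leq 3\eta k/(4K)$.  Since
  $u(H) \leq 3k/2$, we also have $6\theta u(H) \leq \eta k/4$.  Proposition
  \ref{prop:stripes}(b) gives
  \begin{equation} \label{eq:apxlower}
    \FV(T_q) \geq B+\frac{3}{K}\Bigl(u(H)-\frac{\eta k}{2}\Bigr).
  \end{equation}
  By \eqref{eq:apxupper} and \eqref{eq:apxlower}, the two cases of Theorem
  \ref{thm:BK} give filling volumes on opposite sides of a known interval of length
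  $3\eta k/(2K)$.  Both filling volumes are $O(k)$, so their ratio is bounded away
  from $1$.  Finally, dilate by $2Kq^2$ to make the gap at least $1$, and apply Lemma
  \ref{lem:polygon}.  This produces a simple polygon and preserves at least half of
  the gap, up to scaling.
\end{proof}

\appendix
\section{A quasi-polynomial approximation scheme}

Here we show that a constant gap in a fixed dimension would place $\NP$ in
quasi-polynomial time.

\begin{thm} \label{thm:qptas}
  Fix $G$, integers $2 \leq d \leq N$, and $\epsi>0$.  There is an algorithm which,
  given a grid $(d-1)$-cycle $T$ of size $n$ in $\RR^N$, runs in time
  $\exp(O((\log n)^{N+1}))$ and outputs a number between $\FV(T)$ and
  $(1+\epsi)\FV(T)$.
\end{thm}

The algorithm contains a finite table depending on $\epsi$, and we make no claim
about the cost of producing this table.  Below, $c$ denotes a constant depending
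only on $N$, and the \emph{$h$-grid} is the grid with vertices $h\ZZ^N$.  We use two
standard forms of the deformation theorem \cite{FF,Fleming,WhiteDef}.
\begin{enumerate}[(D1)]
\item For every polyhedral $(d-1)$-cycle $S$, there is a cycle $C$ in the $h$-grid,
  within distance $ch$ of the support of $S$, such that $\mass C \leq c\mass S$ and
  $\FV(S-C) \leq ch\mass S$.
\item A $(d-1)$-cycle $C$ in a box of the $h$-grid has a filling by cells of that box
  whose mass is at most $c\FV(C)$.
\end{enumerate}
For (D2), intersect a filling with a random translate of the dual grid, as in Step 3
of Proposition \ref{prop:stripes}, and then project to the box.

We first handle cycles of bounded diameter.

\begin{lem} \label{lem:leaf}
  Fix a grid box and $\epsi>0$.  There is a polynomial-time computable function $F$
  on the grid $(d-1)$-cycles in this box such that $\FV \leq F \leq (1+\epsi)\FV$.
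\end{lem}
\begin{proof}
  For $G=\ZZ/2$ there are finitely many cycles, and we use a table.  For $G=\ZZ$ they
  form a lattice of finite rank.  On this lattice $\FV$ is symmetric and subadditive,
  and by (D2) it is comparable to a norm.  So $\|S\|=\lim_{k \to \infty}\FV(kS)/k$
  extends to a norm on the real span, and $\|S\| \leq \FV(S)$.

  Given $\delta>0$, choose finitely many cycles $S_i$ such that the convex hull of the
  points $S_i/\FV(S_i)$ contains the ball of radius $1-\delta$ for this norm.  Any
  cycle $S$ can then be written as $\sum\lambda_iS_i$, with $\lambda_i \geq 0$ and
  $\sum\lambda_i\FV(S_i) \leq \|S\|/(1-\delta)$.  Rounding the $\lambda_i$ down leaves
  a remainder in a fixed finite set.  Thus
  $$\FV(S) \leq \|S\|/(1-\delta)+O_\delta(1),$$
  and so $\FV(S)/\|S\| \to 1$ as $S \to \infty$.  We define $F$ by a table on a large
  finite set, and outside that set by a fixed rational polyhedral norm slightly larger
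  than $\|\cdot\|$.
\end{proof}

The main step improves a given filling.

\begin{lem} \label{lem:improve}
  Let $0<\epsi<1$ be fixed.  Suppose we are given $T$ and a grid filling $U_0$ of $T$
  in $[0,n]^N$ whose mass is bounded by a fixed polynomial in $n$.  In time
  $\exp(O((\log n)^{N+1}))$ we can compute a number $\Phi$ and a grid filling $U_1$ of
  $T$ in $[0,n]^N$ such that
  $$\FV(T) \leq \Phi \leq \FV(T)+c\epsi(\FV(T)+\mass U_0),\qquad
  \mass U_1 \leq c\Phi.$$
\end{lem}
\begin{proof}
  Let $\ell$, $R$ and $L$ be the least powers of two such that $\ell \geq 1/\epsi$,
  $R \geq \max(2n+4,2\ell)$ and $L \geq \log_2R$.  For each
  $a \in \{2,\ldots,R/2+1\}^N$, subdivide the half-open cube $Q_0=[0,R)^N-a$
  dyadically into cubes $Q$, stopping at \emph{leaves} of side $\ell$.  A cube of side
  $r$ is assigned the resolution
  $$h_Q=\max\{1,\ r/(\ell L)\}.$$
  The sum of $h_Q/r$ over the levels of the subdivision is at most
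  $3/\ell \leq 3\epsi$.  Let $U_0^Q$ be the part of $U_0$ on the cells whose lowest
  corner lies in $Q$.

  \emph{The algorithm.}  A \emph{state} of $Q$ is a $(d-1)$-cycle $C$ in the
  $h_Q$-grid, within distance $ch_Q$ of $Q$, whose mass is bounded by a sufficiently
  large fixed polynomial in $n$.  Only $O((\log n)^N)$ cells are available, so there
  are $\exp(O((\log n)^{N+1}))$ states.  For a leaf $Q$, put
  $$\Phi(Q,C)=F(\partial U_0^Q+C),$$
  where $F$ is given by Lemma \ref{lem:leaf} after an integer translation.  For any
  other cube, put
  $$\Phi(Q,C)=\min_{(C_{Q'})}\biggl\{\sum_{Q'}\Phi(Q',C_{Q'})
  +F'\Bigl(C-\sum_{Q'}C_{Q'}\Bigr)\biggr\}.$$
  Here $Q'$ ranges over the children of $Q$, and $C_{Q'}$ over their states.  The
  number $F'$ is the least mass of a filling by cells of the $h_{Q'}$-grid in the
  smallest box of that grid containing the cycle.  This mass is polynomially bounded
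  and the box has $O((\log n)^N)$ cells, so exhaustive search finds it within the
  stated time.  By (D2), $\FV \leq F' \leq c\FV$.

  Let $\Phi$ be the minimum of $\Phi(Q_0,0)$ over all $a$.  By induction,
  $\Phi(Q,C) \geq \FV(\partial U_0^Q+C)$, and therefore $\Phi \geq \FV(T)$.  To obtain
  $U_1$, follow the minimizing choices.  Add the fillings that define $F'$ to least
  grid fillings at the leaves, which we also find by exhaustive search, and project
  the sum to $[0,n]^N$.  By (D2), $\mass U_1 \leq c\Phi$.

  \emph{The upper bound on $\Phi$.}  Let $U$ be a polyhedral filling of $T$ in
  $[0,n]^N$ with $\mass U \leq \mass U_0$, and put $Z=U-U_0$.  Choose $a$ uniformly, and
  choose $y$ uniformly in $[0,1]^N$.  Define
  $$S_Q=\partial(Z|_{Q+y}),\qquad b_Q=\mass(U_0^Q-U_0|_{Q+y}).$$
  Then $S_{Q_0}=0$, and $S_Q$ is the sum of the $S_{Q'}$ over the children of $Q$.

  For $r \leq R/2$, the walls of the translated cubes of side $r$ are uniformly
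  distributed.  By the coarea inequality, the expected sum of $\mass S_Q$ over these
  cubes is at most $c\mass Z/r$.  A given cell of $U_0$ contributes to the numbers
  $b_Q$ at the leaves with probability at most $c/\ell$.  So we can fix $a$ and $y$
  such that
  \begin{equation} \label{eq:shift}
    \sum_Q h_Q\mass S_Q+\sum_{\text{leaves }Q}b_Q \leq c\epsi(\mass U+\mass U_0).
  \end{equation}

  Apply (D1) to each $S_Q$ with $h=h_Q$, obtaining a cycle $C_Q$, with $C_{Q_0}=0$.  By
  \eqref{eq:shift}, its mass is polynomially bounded, so it is a state of $Q$.  At a
  leaf,
  $$\partial U_0^Q+C_Q=\partial(U|_{Q+y})+\partial(U_0^Q-U_0|_{Q+y})+(C_Q-S_Q),$$
  and hence
  $$\Phi(Q,C_Q) \leq (1+\epsi)\bigl(\mass U|_{Q+y}+b_Q+ch_Q\mass S_Q\bigr).$$
  At any other cube, the relation $S_Q=\sum S_{Q'}$ gives
  $$F'\Bigl(C_Q-\sum_{Q'}C_{Q'}\Bigr) \leq
  ch_Q\mass S_Q+c\sum_{Q'}h_{Q'}\mass S_{Q'}.$$
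  Summing these bounds and using \eqref{eq:shift}, we get
  $$\Phi \leq \mass U+c\epsi(\mass U+\mass U_0).$$
  Now let $\mass U$ tend to $\FV(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qptas}]
  We may assume that $T \neq 0$, so that $\FV(T) \geq 1/c$ by (D2).  Sweeping $T$ to the
  origin along one coordinate direction at a time gives a grid filling $U_0$ of
  polynomial mass.  Fix the constant $c \geq 1$ in Lemma \ref{lem:improve}, and apply
  that lemma with a parameter $\epsi' \leq 1/(2c^2)$.  Then
  $$\mass U_1 \leq 2c\FV(T)+\tfrac12\mass U_0.$$
  After $O(\log n)$ repetitions we have a filling of mass at most $5c\FV(T)$.  One more
  application gives
  $$\FV(T) \leq \Phi \leq \bigl(1+c(1+5c)\epsi'\bigr)\FV(T).$$
  Taking $\epsi'$ small enough completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHT}
I.~Agol, J.~Hass, and W.~Thurston, \emph{The computational complexity of knot genus
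and spanning area}, Trans. Amer. Math. Soc. \textbf{358} (2006), 3821--3850.

\bibitem{Arora}
S.~Arora, \emph{Polynomial time approximation schemes for Euclidean traveling
salesman and other geometric problems}, J. ACM \textbf{45} (1998), 753--782.

\bibitem{Barahona}
F.~Barahona, \emph{On the computational complexity of Ising spin glass models},
J. Phys. A \textbf{15} (1982), 3241--3253.

\bibitem{BK}
P.~Berman and M.~Karpinski, \emph{On some tighter inapproximability results},
ICALP 1999, Lecture Notes in Comput. Sci. 1644, Springer, 1999, 200--209.

\bibitem{BMN}
G.~Borradaile, W.~Maxwell, and A.~Nayyeri, \emph{Minimum bounded chains and minimum
homologous chains in embedded simplicial complexes}, 36th International Symposium on
Computational Geometry, 2020.

\bibitem{BGM}
Z.~Brady, L.~Guth, and F.~Manin, \emph{A hardness of approximation result in metric
geometry}, Selecta Math. (N.S.) \textbf{26} (2020); arXiv:1908.02824.

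\bibitem{CF}
C.~Chen and D.~Freedman, \emph{Hardness results for homology localization}, Discrete
Comput. Geom. \textbf{45} (2011), 425--448.

\bibitem{DH}
N.~M. Dunfield and A.~N. Hirani, \emph{The least spanning area of a knot and the
optimal bounding chain problem}, 27th Annual Symposium on Computational Geometry,
2011, 135--144.

\bibitem{Federer}
H.~Federer, \emph{Real flat chains, cochains and variational problems}, Indiana Univ.
Math. J. \textbf{24} (1974/75), 351--407.

\bibitem{FF}
H.~Federer and W.~H. Fleming, \emph{Normal and integral currents}, Ann. of Math. (2)
\textbf{72} (1960), 458--520.

\bibitem{Fleming}
W.~H. Fleming, \emph{Flat chains over a finite coefficient group}, Trans. Amer. Math.
Soc. \textbf{121} (1966), 160--186.

\bibitem{GGJ}
M.~R. Garey, R.~L. Graham, and D.~S. Johnson, \emph{The complexity of computing
Steiner minimal trees}, SIAM J. Appl. Math. \textbf{32} (1977), 835--859.

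\bibitem{GJS}
M.~R. Garey, D.~S. Johnson, and L.~Stockmeyer, \emph{Some simplified NP-complete
graph problems}, Theoret. Comput. Sci. \textbf{1} (1976), 237--267.

\bibitem{Karp}
R.~M. Karp, \emph{Reducibility among combinatorial problems}, Complexity of Computer
Computations, Plenum, 1972, 85--103.

\bibitem{Morgan}
F.~Morgan, \emph{Area-minimizing currents bounded by higher multiples of curves},
Rend. Circ. Mat. Palermo (2) \textbf{33} (1984), 37--46.

\bibitem{Sullivan}
J.~M. Sullivan, \emph{A crystalline approximation theorem for hypersurfaces}, Ph.D.
thesis, Princeton University, 1990.

\bibitem{WhiteMult}
B.~White, \emph{The least area bounded by multiples of a curve}, Proc. Amer. Math.
Soc. \textbf{90} (1984), 230--232.

\bibitem{WhiteDef}
B.~White, \emph{The deformation theorem for flat chains}, Acta Math. \textbf{183}
(1999), 255--271.

\bibitem{LCYoung}
L.~C. Young, \emph{Some extremal questions for simplicial complexes. V. The relative
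area of a Klein bottle}, Rend. Circ. Mat. Palermo (2) \textbf{12} (1963), 257--274.

\bibitem{RYoung}
R.~Young, \emph{Quantitative nonorientability of embedded cycles}, Duke Math. J.
\textbf{167} (2018), 41--108.

\end{thebibliography}
\end{document}
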